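\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title[Non-admissible representations of oligomorphic groups]{Non-admissible irreducible representations of oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an oligomorphic permutation group which has, over every field, continuum many absolutely irreducible smooth representations that are not admissible. Every division algebra of countable dimension is the endomorphism algebra of one of its irreducible smooth representations. Both statements come from a fully faithful functor, preserving lattices of subobjects, from modules over a free algebra to smooth representations of the group. The group is obtained by a Hrushovski construction with nested edges.
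\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of permutations of a countably infinite set $X$. It is \emph{oligomorphic} if it has finitely many orbits on $X^n$ for every $n$. The closed oligomorphic groups are exactly the automorphism groups of $\omega$-categorical structures. We study their \emph{smooth} representations over a field $k$, that is, those in which every vector is fixed by the pointwise stabilizer $G_A$ of some finite set $A\subseteq X$. The basic examples are the permutation modules $kX^n$. These are also \emph{admissible}: each $G_A$ fixes a subspace of finite dimension.

Tsankov \cite{Tsankov} proved that the irreducible unitary representations of a closed oligomorphic group are induced from finite quotients of open subgroups. In particular, there are only countably many, and in each of them every $G_A$ has finite-dimensional invariants. For smooth representations there are classifications for particular groups, such as the infinite symmetric group in characteristic $0$ \cite{SS} and the infinite general linear group over a finite field in non-describing characteristic \cite{Nagpal}. Much of the general theory concerns chain conditions in permutation modules. These were studied by Camina and Evans \cite{CE} and, more recently, in connection with register automata \cite{BFKM,YBK}. For $\omega$-categorical Ramsey structures, Evans \cite{Evans} showed that submodules of permutation modules are cut out by definable functions. His theorem implies that, for such a structure and for all its reducts, every irreducible smooth representation of the automorphism group is admissible (Proposition \ref{prop:ramsey}). This covers the pure set, the rational order, the random graph and vector spaces over finite fields, with arbitrary coefficients.

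One may therefore ask whether irreducibility implies admissibility for every oligomorphic group, and whether the irreducible smooth representations can be listed as in Tsankov's theorem. The first question is the counterpart of \cite[Question 1]{AHHV} for $p$-adic groups. We do not know a place where either is recorded for oligomorphic groups. We show that both have a negative answer over every field.

\begin{theorem}\label{thm:intro}
There is a closed transitive oligomorphic group $G$ which has, over every field $k$, continuum many pairwise non-isomorphic smooth representations that are absolutely irreducible, non-admissible, and defined over the prime field of $k$.
\end{theorem}

\noindent An irreducible admissible representation has a finite-dimensional endomorphism algebra, and any irreducible smooth representation has at most countable dimension. For our group, the latter bound is all that remains of Schur's lemma, beyond the invertibility of non-zero endomorphisms.

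\begin{theorem}\label{thm:schur}
For the same group $G$ and every field $k$, each division algebra of at most countable dimension over $k$ is the endomorphism algebra of an irreducible smooth representation of $G$ over $k$.
\end{theorem}

Both theorems are deduced from the following one.

\begin{theorem}\label{thm:functor}
There is a closed transitive oligomorphic group $G$ on a countable set $X$ with the following property. For every field $k$, there is an exact, fully faithful, $k$-linear functor $\pi$ from right modules over the free algebra $k\langle t_1,t_2,\ldots\rangle$ to smooth representations of $G$ over $k$, compatible with extension of scalars, such that for every module $M$:
\begin{enumerate}
\item the map $M'\mapsto\pi(M')$ is a bijection from the submodules of $M$ to the subrepresentations of $\pi(M)$;
\item $\pi(M)$ is admissible if and only if $M$ is finite-dimensional;
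\item if $M$ is cyclic, then $\pi(M)$ is a quotient of the permutation module $kX$.
\end{enumerate}
\end{theorem}

\noindent Thus a list of the irreducible quotients of the single module $kX$ would include a list of the simple modules over all countably generated $k$-algebras. The one-dimensional modules already give a family of admissible absolutely irreducible representations indexed by $k^{\mathbb N}$, which is uncountable even for $k=\mathbb F_2$. As a by-product, taking $M$ free of rank one shows that $kX$ fails the ascending chain condition asked about in \cite{CE,BFKM} and \cite[Question 1.1]{Evans}.

To prove Theorem \ref{thm:functor}, we construct $G$ together with a smooth action on a free module $V$ over the ring $R=\mathbb Z\langle t_1,t_2,\ldots\rangle$, in such a way that the group ring of $G$ approximates every $R$-linear operator of rank one on $V$. The functor is $M\mapsto M\otimes_RV$. The group is the automorphism group of a hypergraph, and $V$ has a generator for each point and some relations for each edge. Each required approximation is provided by its own type of edge. The difficulty is to keep all these relations from collapsing $V$ while $G$ remains oligomorphic.

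The hypergraph is produced by Hrushovski's method of amalgamation with a predimension and a control function; see \cite{Evans02} for an account. Evans, Hubi\v cka and Ne\v set\v ril \cite{EHN} used this method to obtain $\omega$-categorical structures with no $\omega$-categorical Ramsey expansion. The use of relations of growing arity to store infinitely many data in an oligomorphic group goes back to Cherlin and Hrushovski; see \cite{EH}. Our edges are nested: an edge is laid over many copies of a finite hypergraph that has edges of its own. We control the resulting relations by a counting argument (Lemma \ref{lem:block}), which is related to Hrushovski's notion of flatness \cite{Hrushovski} and plays the part of Greendlinger's lemma in small cancellation theory. Finally, the simple modules in the proof of Theorem \ref{thm:intro} have a basis indexed by $\mathbb Z$, with operators that raise and lower the index and a non-periodic sequence of scalars. This device was used by Le \cite{Le} and by Ghate, Le and Sheth \cite[\S 3]{GLS} for mod $p$ representations of $p$-adic $\mathrm{GL}_2$.

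\subsection*{Notation and convention}
Throughout, $R$ is the free associative ring $\mathbb Z\langle t_1,t_2,\ldots\rangle$. In Sections \ref{sec:finite} and \ref{sec:generic} we only use that $R$ is a non-zero countable ring. A \emph{linear form} on a left $R$-module is an $R$-linear map to $R$. The invariants of a group $H$ in a representation $\pi$ are denoted by $\pi^H$. A representation is \emph{absolutely irreducible} if it is irreducible after every extension of the coefficient field. We write $[r]=\{1,\ldots,r\}$.

\section{Nested hypergraphs}\label{sec:finite}

Our hypergraphs have edges of types $n=1,2,\ldots$. The type $n$ is specified by a triple $(A_n,\varphi_n,h_n)$. Here $A_n$ is a non-empty sparse hypergraph whose edges have types less than $n$, $\varphi_n$ is a linear form on the module $V(A_n)$, and $h_n$ is a positive integer. We first define these terms, by induction on the types involved. The triples will be chosen in Lemma \ref{lem:choice}.

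Put
\[
r_n:=2h_n+1\qquad\text{and}\qquad T_n:=([r_n]\times A_n)\sqcup\{*\}.
\]
An \emph{edge of type $n$} in a set $B$ is an injective map $e:T_n\to B$; the type is regarded as part of the edge. For $i\in[r_n]$, let $e_i:A_n\to B$ be the map $a\mapsto e(i,a)$. The sets $e_i(A_n)$ are the \emph{blocks} of $e$, and $e(*)$ is its \emph{apex}. The edges $e_i\circ f$, where $i\in[r_n]$ and $f$ is an edge of $A_n$, are said to be \emph{subordinate} to $e$. They are pairwise distinct and have types less than $n$.

A \emph{hypergraph} is a set $B$ with a set of edges in $B$ that is closed under passing to subordinate edges. Since each $A_n$ is a hypergraph, subordination is transitive. A subset $S\subseteq B$ is regarded as a hypergraph whose edges are all the edges of $B$ with image in $S$. An \emph{embedding} is an isomorphism onto a subset.

For a finite hypergraph $B$, define
\[
\delta(B):=|B|-\sum_{e}w(e),\qquad\text{where}\quad w(e):=r_n\delta(A_n)+1-h_n\quad\text{for $e$ of type $n$},
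\]
and the sum runs over the edges of $B$. We call $B$ \emph{sparse} if it is finite and
\begin{equation}\label{eq:sparse}
|S|<2^{\delta(S)}\qquad\text{for every }S\subseteq B.
\end{equation}
Subsets of sparse hypergraphs are sparse, and a non-empty sparse hypergraph has $\delta\geq1$. In particular $\delta(A_n)\geq 1$, so the weights $w(e)$ are positive integers.

For any hypergraph $B$, let $V(B)$ be the left $R$-module with generators $v_x$ for $x\in B$ and relations
\begin{equation}\label{eq:relation}
\sum_{i=1}^{r_n}v_{e_i(a)}=\varphi_n(v_a)\,v_{e(*)}
\end{equation}
for all $n$, all edges $e$ of $B$ of type $n$, and all $a\in A_n$. An injective map $\alpha:B'\to B$ that carries edges to edges induces an $R$-linear map $\alpha_*:V(B')\to V(B)$. This completes the inductive definitions.

A subset $A$ of a finite hypergraph $B$ is \emph{closed}, written $A\leq B$, if $\delta(S)>\delta(A)$ whenever $A\subsetneq S\subseteq B$. If two hypergraphs $B_1$ and $B_2$ intersect in a set $A$ on which they have the same edges, their \emph{free amalgam} over $A$ is the set $B_1\cup B_2$ with the edges of $B_1$ and those of $B_2$. The next lemma is standard in Hrushovski constructions.

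\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item If $A\leq B$ and $S\subseteq B$, then $A\cap S\leq S$. The relation $\leq$ is transitive.
\item In a sparse hypergraph, the empty set and all singletons are closed, and every subset $S$ lies in a closed subset with fewer than $2^{|S|}$ points.
\item If $B_1$ and $B_2$ are sparse and $A$ is closed in both, then their free amalgam $B$ over $A$ is sparse, and $B_1,B_2\leq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As the weights are positive, $\delta(S\cup T)+\delta(S\cap T)\leq\delta(S)+\delta(T)$ for all subsets $S$ and $T$. If $A\cap S\subsetneq T\subseteq S$, this gives
\[
\delta(T)-\delta(A\cap S)\geq\delta(A\cup T)-\delta(A)>0.
\]
If $A\leq B\leq C$ and $A\subsetneq S\subseteq C$, it follows that $\delta(S)\geq\delta(S\cap B)\geq\delta(A)$, and at least one of these inequalities is strict.

(2) The empty set has $\delta=0$ and a singleton has $\delta=1$. By \eqref{eq:sparse}, a set with at least two points has $\delta\geq 2$. This proves the first claim. Among the sets containing $S$ on which $\delta$ is smallest, choose a maximal one $A$. Then $A$ is closed, and $|A|<2^{\delta(A)}\leq2^{\delta(S)}\leq2^{|S|}$.

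(3) For $S\subseteq B$, put $S_i=S\cap B_i$. Then
\[
\delta(S)=\delta(S_1)+\delta(S_2)-\delta(S\cap A).
\]
By (1), we have $\delta(S)>\delta(S_1)$ unless $S\subseteq B_1$, and $\delta(S)>\delta(S_2)$ unless $S\subseteq B_2$. Hence $B_1,B_2\leq B$. If $S$ lies in $B_1$ or in $B_2$, it satisfies \eqref{eq:sparse}. Otherwise
\[
|S|\leq|S_1|+|S_2|<2^{\delta(S_1)}+2^{\delta(S_2)}\leq2^{\delta(S)}.\qedhere
\]
\end{proof}

We make $T_n$ into a hypergraph whose edges are the identity map, regarded as an edge of type $n$, and the edges subordinate to it. Each block of the identity edge is then a copy of $A_n$, and the weights were defined so that
\begin{equation}\label{eq:cell}
\delta(T_n)=h_n.
\end{equation}

\begin{lemma}\label{lem:choice}
The triples $(A_n,\varphi_n,h_n)$ can be chosen so that the following hold.
\begin{enumerate}
\item Every pair $(A,\varphi)$, with $A$ a non-empty sparse hypergraph and $\varphi$ a linear form on $V(A)$, is isomorphic to some $(A_n,\varphi_n)$.
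\item Each $T_n$ is sparse, and $\{i\}\times A_n\leq T_n$ for all $i\in[r_n]$.
\item A finite set carries only finitely many hypergraph structures.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the types less than $n$ have been defined. Up to isomorphism, there are countably many pairs $(A,\varphi)$ as in (1) that involve only these types, because $\varphi$ is determined by finitely many elements of $R$. Fix an infinite sequence $L_n$ in which all of them appear. Write $n=2^{a-1}(2b-1)$ with $a,b\geq1$, so that $a\leq n$, and let $(A_n,\varphi_n)$ be the $b$-th term of $L_a$. Then choose $h_n$ so large that
\[
h_n\geq n,\qquad h_n>\delta(A_n),\qquad (2h_n+1)|A_n|+1<2^{h_n}.
\]

An edge of type $n$ has more than $n$ points, which gives (3). A finite hypergraph involves finitely many types, so every pair $(A,\varphi)$ appears in some $L_a$. This gives (1).

A proper subset $S$ of $T_n$ does not contain the identity edge. It is therefore the free amalgam, over the empty set, of its intersections with the blocks and with $\{*\}$. By Lemma \ref{lem:closed}, $S$ is sparse, and $\delta(S)>\delta(A_n)$ if $S$ properly contains a block. For $S=T_n$, the inequalities $|S|<2^{\delta(S)}$ and $\delta(S)>\delta(A_n)$ follow from \eqref{eq:cell} and the choice of $h_n$. This proves (2).
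\end{proof}

We fix such a choice from now on. An edge of type $n$ has more than $2\delta(T_n)$ blocks. This leads to the following lemma, on which the rest of the construction depends.

\begin{lemma}\label{lem:block}
Let $B$ be sparse and $A\leq B$. Suppose that some edge of $B$ is not an edge of $A$. Then there are an edge $e$ of $B$, of some type $n$, and a block $P=e_i(A_n)$ such that $P\cap A=\varnothing$ and the only edges of $B$ whose images meet $P$ are $e$ and the edges $e_i\circ f$, with $f$ an edge of $A_n$.
\end{lemma}

\begin{proof}
By a \emph{part} of $B$ we mean a collection $Z$ of points and edges of $B$ which contains the image of each of its edges. It need not contain every edge of $B$ on its set of points. Let $\delta(Z)$ be the number of points of $Z$ minus the total weight of its edges. If $S$ is the set of points of $Z$, then $\delta(Z)\geq\delta(S)$. Hence $\delta(Z)\geq0$ for every part, and $\delta(Z)\geq1$ for every non-empty part.

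Let $e^1,\ldots,e^m$ be those edges of $B$ that are not edges of $A$ and are not subordinate to any edge of $B$. For $1\leq j\leq m$, let $C_j$ be the part consisting of the image of $e^j$, the edge $e^j$, and the edges subordinate to it. If $e^j$ has type $n$, then $\delta(C_j)=h_n$ by \eqref{eq:cell}. Let $C_0$ consist of all points and edges of $A$. Every edge of $B$ is equal or subordinate to an edge that is not subordinate to any other. Thus every edge of $B$ belongs to one of $C_0,\ldots,C_m$. In particular $m\geq1$.

For $t\geq1$, let $Z_t$ be the part consisting of the points and edges that belong to at least $t$ of $C_0,\ldots,C_m$. Counting the contribution of each point and each edge, we find
\begin{align}
\sum_{j=0}^m\delta(C_j)&=\sum_{t\geq1}\delta(Z_t),\label{eq:count1}\\
\sum_{j=0}^m\delta(C_j\cap Z_2)&=\delta(Z_2)+\sum_{t\geq2}\delta(Z_t).\label{eq:count2}
\end{align}
Since $Z_1$ contains $A$ and $A\leq B$, we have $\delta(Z_1)\geq\delta(A)=\delta(C_0)$. So \eqref{eq:count1} gives $\sum_{t\geq2}\delta(Z_t)\leq\sum_{j=1}^m\delta(C_j)$. All terms in \eqref{eq:count2} are non-negative, and therefore
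\[
\sum_{j=1}^m\delta(C_j\cap Z_2)\leq2\sum_{t\geq2}\delta(Z_t)\leq2\sum_{j=1}^m\delta(C_j).
\]
Hence there is $j\geq1$ such that $\delta(C_j\cap Z_2)\leq2h_n$, where $n$ is the type of $e:=e^j$.

The edge $e$ belongs to no $C_l$ with $l\neq j$, so it is not in $Z_2$. Every other edge of $C_j$ lies inside one block of $e$. Thus $C_j\cap Z_2$ is a disjoint union of parts, one on each block of $e$ and one on the apex. Each non-empty one contributes at least $1$ to $\delta(C_j\cap Z_2)$. As $e$ has $2h_n+1$ blocks, one of them, say $P=e_i(A_n)$, contains no point of $Z_2$.

It follows that $P$ meets no $C_l$ with $l\neq j$. In particular $P\cap A=\varnothing$. An edge whose image meets $P$ belongs to some $C_l$, so it belongs to $C_j$. It is therefore $e$ or one of the edges $e_i\circ f$.
\end{proof}

\begin{proposition}\label{prop:free}
Let $B$ be sparse and $A\leq B$. There is a subset $Y\subseteq B\setminus A$ such that the natural map
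\[
V(A)\oplus R^{Y}\longrightarrow V(B),
\]
which sends the basis vector indexed by $y$ to $v_y$, is an isomorphism. In particular, $V(B)$ is free of finite rank.
\end{proposition}

\begin{proof}
We use induction on $|B|$. If every edge of $B$ is an edge of $A$, take $Y=B\setminus A$. Otherwise, let $e$ and $P=e_i(A_n)$ be as in Lemma \ref{lem:block}, and put $B'=B\setminus P$. Then $B'$ is sparse and $A\leq B'$. By induction, it is enough to show that $V(B')\to V(B)$ is an isomorphism.

For $j\neq i$, the map $e_j:A_n\to B'$ carries edges to edges. We can therefore define an $R$-linear map
\[
\psi:V(A_n)\longrightarrow V(B'),\qquad \psi(u)=\varphi_n(u)\,v_{e(*)}-\sum_{j\neq i}(e_j)_*(u).
\]
By Lemma \ref{lem:block}, the presentation of $V(B)$ is obtained from that of $V(B')$ by adding the generators $v_{e_i(a)}$ for $a\in A_n$, the relations of $e$, and the relations of the edges $e_i\circ f$. The relations of $e$ say exactly that $v_{e_i(a)}=\psi(v_a)$ for all $a\in A_n$. We use them to eliminate the new generators. The relations of $e_i\circ f$ then become the images under $\psi$ of the relations of $f$ in $V(A_n)$, so they already hold in $V(B')$. This proves the first assertion. The second is the case $A=\varnothing$.
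\end{proof}

\section{The generic hypergraph and its module}\label{sec:generic}

We now pass to the limit by the usual Fra\"iss\'e argument. Construct a chain $B_1\leq B_2\leq\cdots$ of sparse hypergraphs as follows. Once $B_m$ is defined, there are countably many pairs consisting of a closed subset $A\leq B_m$ and a sparse hypergraph $B$ with $A\leq B$, up to isomorphism over $A$. We schedule each such pair for a step $l\geq m$, with at most one pair for each step. At that step we let $B_{l+1}$ be the free amalgam of $B_l$ and a copy of $B$ over $A$; at a step with no pair we let $B_{l+1}=B_l$. Lemma \ref{lem:closed} shows that $B_{l+1}$ is sparse and that both $B_l$ and the copy of $B$ are closed in it.

Let $X:=\bigcup_mB_m$ and $G:=\Aut(X)$. We say that a finite set $A\subseteq X$ is \emph{closed}, and write $A\leq X$, if $A\leq B_m$ for some $m$. By Lemma \ref{lem:closed} (1), $A$ is then closed in every finite subset of $X$ containing it, and closed subsets of $A$ are closed in $X$.

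\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item If $A\leq X$ and $A\leq B$ with $B$ sparse, then the inclusion $A\to X$ extends to an embedding $B\to X$ with closed image.
\item Every isomorphism between closed subsets of $X$ extends to an element of $G$.
\item The set $X$ is countably infinite, and $G$ is a closed transitive oligomorphic group of permutations of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds by construction. Every finite subset of $X$ lies in a closed one. Hence, by (1), an isomorphism between closed subsets extends to another such isomorphism whose domain, or whose image, contains any prescribed point. Going back and forth proves (2).

Finite sets without edges are sparse, so $X$ is infinite by (1). The group $G$ is closed because it is the automorphism group of a relational structure. It is transitive by (2), since singletons are closed. By Lemma \ref{lem:closed} (2), the entries of an $n$-tuple lie in a closed set with fewer than $2^n$ points. By Lemma \ref{lem:choice} (3), there are finitely many isomorphism classes of hypergraphs of this size with a marked $n$-tuple. So (2) shows that $G$ has finitely many orbits on $X^n$.
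\end{proof}

Let $V:=V(X)$. The group $G$ acts $R$-linearly on $V$ by $gv_x=v_{gx}$, and every element of $V$ is fixed by some $G_A$. The module $V$ is the direct limit of the $V(B_m)$. Given $A\leq X$, we apply Proposition \ref{prop:free} to each step of a chain $A\leq B_m\leq B_{m+1}\leq\cdots$. We find that $V(A)\to V$ is injective and that
\begin{equation}\label{eq:split}
V=V(A)\oplus\bigoplus_{y\in Y_A}Rv_y
\end{equation}
for some $Y_A\subseteq X\setminus A$, where each $Rv_y$ is free of rank one with basis $v_y$. In particular, taking $A=\{x\}$, we see that \emph{for every $x\in X$ the module $V$ has a basis consisting of some of the $v_y$ and containing $v_x$}.

\begin{proposition}\label{prop:dense}
Let $A\leq X$ be non-empty, let $x\in X$, and let $\varphi$ be a linear form on $V$. There are $g_1,\ldots,g_r\in G$ such that
\[
(g_1+\cdots+g_r)\,u=\varphi(u)\,v_x\qquad\text{for all }u\in V(A).
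\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:choice} (1), we may identify $(A,\varphi|_{V(A)})$ with $(A_n,\varphi_n)$ for some $n$. The hypergraph $T_n$ is sparse, so $\{*\}\leq T_n$. By Lemma \ref{lem:generic} (1), there is an embedding $e:T_n\to X$ with closed image and $e(*)=x$. It carries the identity edge of $T_n$ to $e$ itself, so $e$ is an edge of $X$.

By Lemma \ref{lem:choice} (2), each $e_i:A\to X$ is an embedding with closed image. By Lemma \ref{lem:generic} (2), it extends to an element $g_i\in G$. The relations \eqref{eq:relation} for the edge $e$ now read
\[
\sum_{i=1}^{r_n}g_iv_a=\varphi(v_a)\,v_x\qquad\text{for all }a\in A.
\]
Both sides of the asserted identity are $R$-linear in $u$, so it holds on $V(A)$.
\end{proof}

\begin{remark}
The blocks of an edge have to carry edges of their own, because Proposition \ref{prop:dense} is needed for every closed set $A$. Thus every point of an edge may lie on further edges, and we cannot expect to remove generators one point at a time. We remove a whole block instead. This is consistent because $\varphi_n$ respects the relations inside the block. It is possible because the weight of an edge cancels nearly all of the predimension of its blocks, however complicated they are.
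\end{remark}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:functor}]
Let $X$, $G$ and $V$ be as in Section \ref{sec:generic}. They do not depend on $k$. Put $\Lambda=k\langle t_1,t_2,\ldots\rangle=k\otimes_{\mathbb Z}R$. For a right $\Lambda$-module $M$, define
\[
\pi(M):=M\otimes_RV,
\]
where $k$ acts on the first factor and $G$ on the second. This is a smooth representation of $G$ over $k$. The functor $\pi$ is $k$-linear and commutes with extension of scalars. Since $V$ is a non-zero free $R$-module, $\pi$ is exact and faithful, it reflects isomorphisms, and it is injective on the submodules of $M$.

We first prove (1). Let $W\subseteq\pi(M)$ be a subrepresentation. Fix $x\in X$ and put
\[
M':=\{m\in M: m\otimes v_x\in W\}.
\]
This is a $k$-subspace of $M$, and it does not depend on $x$ because $G$ is transitive. A linear form $\varphi$ on $V$ gives a map
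\[
\varphi_M:\pi(M)\longrightarrow M,\qquad m\otimes u\longmapsto m\,\varphi(u).
\]
Any $z\in W$ lies in $M\otimes_RV(A)$ for some non-empty $A\leq X$. With $g_1,\ldots,g_r$ as in Proposition \ref{prop:dense}, we have $\varphi_M(z)\otimes v_x=\sum_ig_iz\in W$. Therefore
\begin{equation}\label{eq:coefficients}
\varphi_M(W)\subseteq M'\qquad\text{for every linear form $\varphi$ on $V$}.
\end{equation}
As $v_x$ is part of a basis of $V$, for each $c\in R$ there is a linear form with $\varphi(v_x)=c$. Applying \eqref{eq:coefficients} to $m\otimes v_x$ for $m\in M'$, we get $mc\in M'$. Hence $M'$ is a $\Lambda$-submodule, and $\pi(M')\subseteq W$ because the $v_y$ generate $V$.

Conversely, choose a basis of $V$ and let $z\in W$. The coefficients of $z$ with respect to this basis are the elements $\varphi_M(z)$, where $\varphi$ runs over the coordinate forms. They lie in $M'$ by \eqref{eq:coefficients}. So $W=\pi(M')$, which proves (1).

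Next, let $\alpha:\pi(M)\to\pi(N)$ be a homomorphism of representations. By (1), its graph is $\pi(\Gamma)$ for a submodule $\Gamma\subseteq M\oplus N$. The projection $\Gamma\to M$ becomes an isomorphism after applying $\pi$, so it is an isomorphism. Thus $\Gamma$ is the graph of a homomorphism $\beta:M\to N$, and $\alpha=\pi(\beta)$. Hence $\pi$ is full.

For (3), suppose that $m$ generates $M$. The image of the $G$-equivariant map $kX\to\pi(M)$, $x\mapsto m\otimes v_x$, is $\pi(M')$ for some submodule $M'$. Since $v_x$ is part of a basis, $m\otimes v_x\in\pi(M')$ forces $m\in M'$. So the map is surjective.

It remains to prove (2), for which we compute the invariants.

\begin{lemma}\label{lem:invariants}
If $A\leq X$, then $\pi(M)^{G_A}=M\otimes_RV(A)$.
\end{lemma}

\begin{proof}
The right-hand side is clearly fixed by $G_A$. Let $z\in\pi(M)^{G_A}$, and choose $B\leq X$ containing $A$ with $z\in M\otimes_RV(B)$. Let $C=B\cup B'$ be the free amalgam over $A$ of $B$ and a copy $B'$ of $B$. By Lemma \ref{lem:closed} (3) and Lemma \ref{lem:generic} (1), we may assume that $C\leq X$. Then $B'\leq X$, so there is $g\in G_A$ with $gB=B'$. Hence $z=gz$ also lies in $M\otimes_RV(B')$.

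By Proposition \ref{prop:free}, we can write $V(B)=V(A)\oplus F$ and $V(B')=V(A)\oplus F'$. The presentation of $V(C)$ is the union of those of $V(B)$ and $V(B')$. So $V(C)$ is their pushout over $V(A)$, that is,
\[
V(C)=V(A)\oplus F\oplus F'.
\]
This is a direct summand of $V$ by \eqref{eq:split}. It follows that $M\otimes_RV(B)$ and $M\otimes_RV(B')$ intersect in $M\otimes_RV(A)$.
\end{proof}

For $A=\{x\}$, the lemma gives $\pi(M)^{G_A}\cong M$. Thus $\pi(M)$ is not admissible if $M$ is infinite-dimensional. Suppose that $M$ is finite-dimensional. Any finite $S\subseteq X$ lies in some $A\leq X$, and then $\pi(M)^{G_S}\subseteq M\otimes_RV(A)$. The latter space is finite-dimensional because $V(A)$ is finitely generated. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $\lambda=(\lambda_i)\in\{0,1\}^{\mathbb Z}$ satisfy $\lambda_0=1$ and $\lambda_i=0$ for $i<0$. There are continuum many such sequences. Let $M_\lambda$ be the right $\Lambda$-module with $k$-basis $(m_i)_{i\in\mathbb Z}$ and action
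\[
m_it_1=m_{i+1},\qquad m_it_2=m_{i-1},\qquad m_it_3=\lambda_im_i,\qquad m_it_j=0\quad\text{for }j\geq4.
\]
Given a non-zero vector, we can apply a power of $t_1$ or $t_2$ so that the largest index occurring in it is $0$. Applying $t_3$ then gives a non-zero multiple of $m_0$, which generates $M_\lambda$. So $M_\lambda$ is simple. It is defined over the prime field, and the argument applies over every extension of $k$.

The same argument shows that the vectors killed by $t_2^jt_3$ for all $j\geq1$ are exactly those in the span of the $m_i$ with $i\leq0$. Among them, the vectors fixed by $t_3$ form the line $km_0$. Since $\lambda_i$ is the eigenvalue of $t_3$ on $m_0t_1^i$ for $i\geq0$, the isomorphism class of $M_\lambda$ determines $\lambda$.

By Theorem \ref{thm:functor}, the representations $\pi(M_\lambda)$ are absolutely irreducible, non-admissible, pairwise non-isomorphic, and defined over the prime field.
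\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
Let $D$ be a division algebra of at most countable dimension over $k$. Sending the $t_i$ to a spanning sequence gives a surjection $\Lambda\to D$. It makes $D$ a simple right $\Lambda$-module with $\End_\Lambda(D)\cong D$. By Theorem \ref{thm:functor}, the representation $\pi(D)$ is irreducible and $\End_G(\pi(D))\cong D$.
\end{proof}

We end with the positive statement quoted in the introduction. It is a short consequence of the following result of Evans \cite[Corollary 1.5]{Evans}. Let $H_0$ be the automorphism group of an $\omega$-categorical Ramsey structure on a countable set $\Omega$; equivalently, $H_0$ is closed, oligomorphic and extremely amenable. Let $O\subseteq\Omega^n$ be $H_0$-stable, and let $N\subsetneq kO$ be a subrepresentation. Then there is a non-zero $k$-linear functional on $kO/N$ that is invariant under $(H_0)_S$ for some finite $S\subseteq\Omega$.

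\begin{proposition}\label{prop:ramsey}
Let $H$ be a group of permutations of $\Omega$ that contains such a group $H_0$. Then every irreducible smooth representation of $H$, over any field, is admissible.
\end{proposition}

\begin{proof}
An irreducible smooth representation $\rho$ is a quotient of $kO$ for some $H$-orbit $O\subseteq\Omega^n$. By Evans's result, it has a non-zero functional $\ell$ invariant under some $H'=(H_0)_S$. The map sending $z\in\rho$ to the function $h\mapsto\ell(hz)$ on $H$ is injective, because its kernel is a proper subrepresentation. For finite $A\subseteq\Omega$, it sends $\rho^{H_A}$ into the functions on $H'\backslash H/H_A$. This set is finite, since $H'$ has finitely many orbits on $\Omega^{|A|}$.
\end{proof}

\begin{remark}
The group $G$ can be made $N$-transitive for any given $N$, by requiring $h_n\geq2^N$ in Lemma \ref{lem:choice}. Indeed, a finite set containing an edge then has $\delta>N$ by \eqref{eq:sparse}, so all subsets of $X$ of size $N$ are closed and have no edges. On the other hand, the construction uses relations of unbounded arity. It says nothing about structures that are homogeneous in a finite relational language.
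\end{remark}

\end{document}
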